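\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\noindent{\bf Proof:}\ }
\def\done{\hfill $\Box$\medskip}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ra{\rightarrow}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cM{{\cal M}}
\def\cC{{\cal C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dsum}{\sum\nolimits^{\neq}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{\bf Large Deviations For The Pitman-Yor Process In All Parameter Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Gao and Zhou proved a large deviation principle for the Pitman-Yor process with $\theta=0$ and uniform base measure as $\alpha$ tends to one. We determine the large deviations along every sequence of parameters $(\alpha_n,\theta_n)$, at every speed, and for every compactly supported base measure. One formula gives all rate functions that can occur. It combines a R\'enyi divergence with counts of atoms, and it shows a crossover at $\theta\asymp-\log(1-\alpha)$ and a further transition near $\theta=-1$. For diffuse base measures the compactness is necessary, apart from degenerate cases. As $\alpha$ tends to one we also go beyond the logarithmic scale. We find the exact asymptotics of large and moderate deviation probabilities, and a formula for Laplace functionals whose relative error is uniform in $\theta$.

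\vspace*{.125in} \noindent {\it Keywords:} Pitman-Yor process, Large deviations, Exact asymptotics, Phase transition, Poisson-Dirichlet distribution, R\'enyi divergence.

\vspace*{.125in} \noindent {\it AMS subject classifications:} Primary 60F10; secondary 60G57.
\end{abstract}

\section{Introduction}

Fix $0\leq\alpha<1$ and $\theta>-\alpha$. Take independent random variables $U_i$ with laws $Beta(1-\alpha,\theta+i\alpha)$, $i\geq1$, and break a stick of unit length according to
\[
\bar V_0=1,\qquad V_i=\bar V_{i-1}U_i,\qquad \bar V_i=\bar V_{i-1}(1-U_i).
\]
Ranking the pieces $V_i$ gives a sequence ${\bf P}=(P_1,P_2,\ldots)$ with the Poisson-Dirichlet law $PD(\alpha,\theta)$. Attach to the pieces independent labels $\zeta_i$, drawn from a probability $\nu$ on a Polish space $S$. The result is the Pitman-Yor process
\[
\Xi=\Xi_{\alpha,\theta,\nu}=\sum_{i\geq1}V_i\delta_{\zeta_i}=\sum_{i\geq1}P_i\delta_{\xi_i},
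\]
where the reordered labels $\xi_i$ are again i.i.d.\ with law $\nu$ and independent of ${\bf P}$. We allow $\nu$ to have atoms.

Large deviations for $\Xi$ have been obtained in two limits. The first is $\theta\ra\infty$ with $\alpha$ fixed. It was treated by Lynch and Sethuraman \cite{LS87} and Dawson and Feng \cite{DF01} for $\alpha=0$, and by Feng \cite{Feng07} for $0<\alpha<1$. The speed is $\theta$ and the rate function is of entropy type. The second is $\alpha\ra1$, which for $\theta=0$ describes the random energy model as the temperature rises to its critical value. For $\theta=0$ and $\nu$ uniform on $[0,1]$, Feng, Gao and Zhou \cite[Theorem 4.5]{FGZ17} proved a large deviation principle with speed $-\log(1-\alpha)$. Their rate function equals $k$ at a mixture of $\nu$ with $k$ atoms, and is infinite at all other measures. That theorem is the starting point of this paper.

For the weights ${\bf P}$ alone, the limit $\alpha\ra1$ was studied by Feng and Zhou \cite{FZ15}, and the limit of small parameters by Feng \cite{Feng09} and Feng and Gao \cite{FG10}. In the latter limit $\Xi$ approaches a random point mass, and it is remarked in \cite{Feng09} that this makes the formulation of large deviations for $\Xi$ unclear.

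We extend the theorem of \cite{FGZ17} in two directions. First, we remove the restrictions on the parameters, the speed and the base measure. Theorem~\ref{t-ldp} lists every large deviation principle that a sequence of Pitman-Yor processes with a given compactly supported base measure can satisfy. The two limits above are special cases, and they are joined by a regime in which their rate functions add. Theorem~\ref{t-polish} treats non-compact supports. Second, for $\alpha\ra1$ we replace logarithmic estimates by asymptotic equivalences. In the setting of \cite{FGZ17}, Theorem~\ref{t-exact} shows that a regular event requiring $k$ atoms has probability asymptotic to $(1-\alpha)^k$ times an explicit integral. Theorem~\ref{t-laplace} is a counterpart for Laplace functionals that holds uniformly in $\theta$.

The proof in \cite{FGZ17} rests on estimates for the stable law. We use size-biased sampling and the Markov-Krein identity instead. The formulation of Theorem~\ref{t-exact} is borrowed from the theory of hidden regular variation \cite{LRR14}, and it resembles the principle of several big jumps for heavy-tailed L\'evy processes in \cite{RBZ19}.

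Section 2 collects the distributional tools. The large deviation principle is proved in Section 3 and the exact asymptotics in Section 4. Section 5 discusses the results and their limits.

\section{Stick-Breaking Representation}

Except in Section~\ref{s-polish}, $S$ is a compact metric space with at least two points and $\nu$ has support $S$. Let $M_1(S)$ be the compact space of probabilities on $S$ with the weak topology, and write $\ip{\mu}{f}=\int f\,d\mu$. Choose a sequence $(h_j)$ dense in $C(S,[0,1])$. The norm
\[
\|\eta\|=\sum_{j\geq1}2^{-j}|\ip{\eta}{h_j}|
\]
on finite signed measures metrizes $M_1(S)$, with diameter at most one. Throughout,
\[
\ep=1-\alpha,\qquad q=\frac{\theta+\alpha}{\theta+1},\qquad [f]_\alpha=\ip{\nu}{f^\alpha}^{1/\alpha},\qquad [f]_0=\exp\ip{\nu}{\log f}.
\]
The symbol $\dsum$ denotes a sum over ordered tuples of distinct indices, and $(x)_n=x(x+1)\cdots(x+n-1)$. We use three known results.

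\begin{theorem}\label{t-known}
{\rm (i) (\cite{PPY92}, \cite{Pit96})} Given ${\bf P}$, the sequence $(V_i)$ is a size-biased permutation of ${\bf P}$.

{\rm (ii) (Pitman's sampling formula \cite{Pit95})} For positive integers $n_1,\ldots,n_k$ with sum $n$,
\[
\E\dsum P_{i_1}^{n_1}\cdots P_{i_k}^{n_k}=\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\prod_{l=1}^k(1-\alpha)_{n_l-1}.
\]

{\rm (iii) (Markov-Krein identity \cite{CR90}, \cite{Tsi97}, \cite{VYT04})} If $\theta>0$ and $f$ is measurable, bounded, and bounded below by a positive constant, then
\begin{equation}\label{mk}
\E\ip{\Xi}{f}^{-\theta}=[f]_\alpha^{-\theta}.
\end{equation}
\end{theorem}

By construction,
\begin{equation}\label{stick}
\Xi=\sum_{i=1}^kV_i\delta_{\zeta_i}+\bar V_k\,\Xi^{(k)},
\end{equation}
where $\Xi^{(k)}$ is a Pitman-Yor process with parameters $(\alpha,\theta+k\alpha,\nu)$, independent of $(U_i,\zeta_i)_{i\leq k}$. We also record that
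\begin{equation}\label{umom}
\E(1-U_1)=q,\qquad \E[U_1(1-U_1)]=\frac{q\ep}{\theta+2}\leq q\ep.
\end{equation}

For $p\in(0,1)^k$ put $p_0=1-p_1-\cdots-p_k$, and let $\Delta_k=\{p: p_0>0\}$. For $x\in S^k$ put
\[
\mu_{p,x}=p_0\nu+\sum_{i=1}^kp_i\delta_{x_i}.
\]
Let $\cM_k$ be the compact set of all such mixtures when the coefficients are allowed to vanish, with $\cM_0=\{\nu\}$.

A change of variables shows that $(V_1,\ldots,V_k)$ has on $\Delta_k$ the density
\begin{equation}\label{dens}
\frac{c_k\,p_0^{\theta+k\alpha-1}\prod_{i=1}^kp_i^{-\alpha}}{\prod_{i=1}^{k-1}(1-p_1-\cdots-p_i)},\qquad c_k=\prod_{i=1}^k\frac1{B(\ep,\theta+i\alpha)}.
\end{equation}
Define a measure on $\Delta_k\times S^k$ by
\[
\Pi_k(dp,dx)=c_k\,p_0^{\theta+k\alpha-1}\prod_{i=1}^kp_i^{-1-\alpha}\,dp_i\,\nu(dx_i).
\]
For distinct indices ${\bf i}=(i_1,\ldots,i_k)$, let $\Xi^{\bf i}$ be obtained from $\sum_iP_i\delta_{\xi_i}$ by deleting these $k$ terms and renormalizing. We regard each process as carrying its list of weights. Given ${\bf P}$, the probability of the first $k$ size-biased picks that actually occur is $\prod_{i\leq k}V_i/\bar V_{i-1}=U_1\cdots U_k$. Theorem~\ref{t-known}(i) and \eqref{dens} therefore give, for measurable $H\geq0$,
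\begin{equation}\label{palm}
\begin{split}
\E\dsum H(P_{\bf i},\xi_{\bf i},\Xi^{\bf i})&=\E\,\frac{H((V_i)_{i\leq k},(\zeta_i)_{i\leq k},\Xi^{(k)})}{U_1\cdots U_k}\\
&=\int\E H(p,x,\Xi^{(k)})\,\Pi_k(dp,dx).
\end{split}
\end{equation}
This is a labelled form of the correlation formula in \cite{Handa09}; see also \cite{FG10}.

\begin{lemma}\label{l-ck}
For $k\geq1$,
\begin{equation}\label{ck}
q\ep^k\Big(\frac{\theta+2\alpha}{\theta+2}\Big)^{k-1}\leq c_k\leq\big(2\ep(1+\theta+k)\big)^k.
\end{equation}
If $\ep\ra0$ and $\ep\log(2+\theta)\ra0$, then $c_k\sim q\ep^k$.
\end{lemma}
\proof Log-convexity of $\Gamma$ gives
\[
\Gamma(1+\ep)\Gamma(1+y)\leq\Gamma(1+\ep+y)\leq(1+y)^\ep\Gamma(1+y)
\]
for $y>0$. Hence
\[
\frac{\ep y}{\ep+y}\leq\frac1{B(\ep,y)}\leq\frac{\ep y}{\ep+y}\cdot\frac{(1+y)^\ep}{\Gamma(1+\ep)}.
\]
Take $y=\theta+i\alpha$. The ratio $y/(\ep+y)$ equals $q$ for $i=1$, and lies between $(\theta+2\alpha)/(\theta+2)$ and $1$ for $i\geq2$. Since $\Gamma(1+\ep)\geq1/2$, both claims follow. \done

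The upper estimates depend on controlling all but the largest atoms. Set
\[
Y_k=\sum_{i\geq k}P_i(\delta_{\xi_i}-\nu),\qquad W_k=\sum_{i\geq k}P_i^2.
\]
Then $Y_1=\Xi-\nu$ and $\Xi-Y_k\in\cM_{k-1}$. For any nonincreasing sequence $y_i\geq0$,
\begin{equation}\label{ordered}
\Big(\sum_{i\geq k}y_i\Big)^k\leq\dsum y_{i_1}\cdots y_{i_k},
\end{equation}
because a sum that omits at most $k-1$ of the $y_i$ is at least $\sum_{i\geq k}y_i$.

\begin{lemma}\label{l-tail}
For $k\geq1$ and $t,\delta>0$,
\begin{equation}\label{cond}
\E[\|Y_k\|^{2k}\mid{\bf P}]\leq k!\,W_k^k,\qquad \E[e^{t\|Y_k\|}\mid{\bf P}]\leq2e^{t^2W_k/8}.
\end{equation}
Moreover,
\begin{equation}\label{tail}
\Pr\{\|Y_1\|\geq\delta\}\leq\frac{\ep}{\delta^2(1+\theta)},\qquad \Pr\{\|Y_k\|\geq\delta\}\leq\frac{k!\,q\ep^k}{\delta^{2k}}\quad(k\geq2).
\end{equation}
\end{lemma}
\proof Given ${\bf P}$, the variable $Z=\ip{Y_k}{h_j}$ is a sum of independent centred terms with ranges of lengths at most $P_i$. Hoeffding's inequalities \cite{Hoe63} give, conditionally on ${\bf P}$,
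\[
\E e^{\pm tZ}\leq e^{t^2W_k/8},\qquad \Pr\{|Z|>t\}\leq2e^{-2t^2/W_k}.
\]
The second bound implies $\E Z^{2k}\leq2\,k!\,(W_k/2)^k$. Jensen's inequality for the weights $2^{-j}$ now yields \eqref{cond}.

By \eqref{ordered} and the sampling formula,
\[
\E W_k^k\leq\frac{\ep^k\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{2k-1}}.
\]
This equals $\ep/(1+\theta)$ for $k=1$ and is at most $q\ep^k$ for $k\geq2$. Markov's inequality gives \eqref{tail}. \done

\section{Large Deviations for $\Xi_{\alpha,\theta,\nu}$}

\subsection{The Rate Function}

For $\mu\in M_1(S)$, let $K(\mu)$ be the number of points in the support of $\mu$, and let
\[
N(\mu)=\inf\{k\geq0:\mu\in\cM_k\}.
\]
Both may be infinite. Let $g$ be the density of the part of $\mu$ that is absolutely continuous with respect to $\nu$, and put
\[
D_a(\mu)=\begin{cases}
-\int\log g\,d\nu,&a=0,\\[2pt]
\frac{1-a}{a}\log\int g^{-a/(1-a)}\,d\nu,&0<a<1,\\[2pt]
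-\log\essinf g,&a=1.
\end{cases}
\]
This is the R\'enyi divergence of order $1/(1-a)$ of $\nu$ from $\mu$.

Consider any parameters $(\alpha_n,\theta_n)$ and any speed $s_n\ra\infty$, and write $\Xi_n=\Xi_{\alpha_n,\theta_n,\nu}$. Suppose that $\alpha_n\ra a\in[0,1]$ and that the following limits exist in $[0,\infty]$:
\begin{equation}\label{limits}
\begin{gathered}
\tau=\lim\frac{\theta_n^+}{s_n},\qquad \la=\lim\frac1{s_n}\log\frac1{1-\alpha_n},\qquad \kappa=\lim\frac1{s_n}\log\frac{1+\theta_n}{1-\alpha_n},\\
\sigma=\lim\frac1{s_n}\log\frac{1+\theta_n}{\theta_n+\alpha_n},\qquad \omega=\lim\frac1{s_n}\log\frac{2+\theta_n}{\theta_n+2\alpha_n}.
\end{gathered}
\end{equation}
With the convention $0\cdot\infty=0$, define
\begin{equation}\label{rate}
I(\mu)=\begin{cases}
\tau D_a(\mu)+\kappa,&K(\mu)=1,\\
\tau D_a(\mu)+\la N(\mu)+\sigma+\omega\,(K(\mu)-2),&K(\mu)\geq2.
\end{cases}
\end{equation}

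\begin{theorem}\label{t-ldp}
The sequence $\{\Xi_n\}$ satisfies a large deviation principle on $M_1(S)$ with speed $s_n$ and good rate function $I$.
\end{theorem}

The existence of the limits is not a restriction, since every sequence has a subsequence along which they exist. Thus an arbitrary sequence satisfies a large deviation principle with speed $s_n$ if and only if all such subsequences give the same function \eqref{rate}.

The main cases are listed below, with $L=-\log(1-\alpha)$. The first line contains the theorem of \cite{FGZ17}. The third contains the large deviation principles of \cite{LS87}, \cite{DF01} and \cite{Feng07} for $\Xi$.

\begin{center}\small
\begin{tabular}{l|c|l}
Parameters&Speed&Rate function\\ \hline
$\alpha\ra1$, $\liminf\theta>-1$, $\theta/L\ra0$&$L$&$N$\\
$\alpha\ra1$, $\theta/L\ra c\in(0,\infty)$&$L$&$N+cD_1$\\
$\alpha\ra a\in[0,1]$, $\theta\ra\infty$, $L/\theta\ra0$&$\theta$&$D_a$\\
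$\alpha\ra1$, $\theta+\alpha=(1-\alpha)^b$, $b>0$&$L$&$(1-b)^+$ if $K=1$, else $N+(b-1)^+$\\
$\alpha\ra a\in(0,1)$, $\theta+\alpha\ra0$&$-\log(\theta+\alpha)$&$0$ if $K=1$, else $1$\\
$\alpha\ra0$, $\theta\ra0$, $\theta\geq0$&$-\log(\theta+\alpha)$&$K-1$\\
$\alpha\ra0$, $\theta+\alpha=\alpha^b$, $b\geq1$&$-\log\alpha$&$0$ if $K=1$, else $b+K-2$
\end{tabular}
\end{center}

The following relations are immediate from \eqref{limits}.
\begin{itemize}
\item If $\tau>0$, then $\theta_n\ra\infty$ and $\sigma=\omega=0$.
\item If $\la>0$, then $a=1$. If $a=1$, then $\omega=0$.
\item If $\omega>0$, then $\theta_n+2\alpha_n\ra0$, and so $\alpha_n\ra0$ and $\theta_n\ra0$.
\item If $\tau<\infty$, then $\log(2+\theta_n)=o(s_n)$ and $\kappa\leq\la$.
\item At least one of $\kappa$ and $\sigma$ is zero.
\end{itemize}

The proof of the theorem takes three lemmas. The first concerns the ingredients of $I$.

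\begin{lemma}\label{l-rate}
{\rm (i)} For $a\in[0,1]$,
\[
D_a(\mu)=\sup\Big\{\log\frac{[f]_a}{\ip{\mu}{f}}: f\in C(S),\ f>0\Big\}.
\]
The function $D_a$ is nonnegative and lower semicontinuous, vanishes only at $\nu$, and is infinite at point masses.

{\rm (ii)} The number $m=e^{-D_1(\mu)}$ is the largest one with $\mu\geq m\nu$, and $N(\mu)$ is the number of points in the support of $\mu-m\nu$.

{\rm (iii)} For $a<1$, every $\mu$ is a limit of probabilities $\mu_j=g_j\nu$, where each $g_j$ takes finitely many values, all positive, and $\limsup_jD_a(\mu_j)\leq D_a(\mu)$.
\end{lemma}
\proof (i) We have $\ip{\mu}{f}\geq\ip{\nu}{fg}\geq e^{-D_a(\mu)}[f]_a$. This is the reverse H\"older inequality for $0<a<1$, Jensen's inequality for $a=0$, and is clear for $a=1$.

For the converse, define $d_t$ like $D_a(\mu)$ but with $g+t$ in place of $g$. Then $d_t\uparrow D_a(\mu)$ as $t\downarrow0$. Take $f=(g+t)^{-1/(1-a)}$ if $a<1$, and take the indicator of $\{g<\essinf g+t\}$ if $a=1$. Redefine $f$ to be zero on a $\nu$-null set carrying the singular part of $\mu$. Substitution gives $[f]_a>0$ and $\ip{\mu}{f}\leq e^{-d_t}[f]_a$. Now add a small positive constant to $f$, and approximate the result in $L^1(\mu+\nu)$ by continuous functions with the same bounds. This proves the formula.

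The formula gives lower semicontinuity, and $f=1$ gives nonnegativity. For $f=1+th$ the logarithm equals $t\ip{\nu-\mu}{h}+O(t^2)$, so $D_a(\mu)>0$ when $\mu\neq\nu$. For $\mu=\delta_x$, the density $g$ vanishes on $S\setminus\{x\}$, which has positive $\nu$-measure.

(ii) The first claim holds because $\mu\geq t\nu$ is equivalent to $g\geq t$ a.e. If $\mu\in\cM_k$ with coefficient $p_0$ on $\nu$, then $0\leq\mu-m\nu\leq\mu-p_0\nu$, so $\mu-m\nu$ is carried by at most $k$ points. The converse is clear.

(iii) The Voronoi cells $A_i$ of a maximal $j^{-1}$-separated set, with ties broken by index, have diameter at most $2/j$ and positive $\nu$-measure. The measure $\mu'=\sum_i\mu(A_i)\nu(\cdot\mid A_i)$ has a density no smaller than the average of $g$ on each cell. Hence $D_a(\mu')\leq D_a(\mu)$ by Jensen's inequality. Put $\mu_j=(1-j^{-1})\mu'+j^{-1}\nu$. Then $\mu_j\ra\mu$ and $D_a(\mu_j)\leq D_a(\mu)-\log(1-j^{-1})$. \done

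\subsection{Upper and Lower Estimates}

With $G$ ranging over the open neighbourhoods of $\mu$, define
\[
I_-(\mu)=\sup_G\liminf_{n\ra\infty}\frac{-\log\Pr\{\Xi_n\in G\}}{s_n},\qquad I_+(\mu)=\sup_G\limsup_{n\ra\infty}\frac{-\log\Pr\{\Xi_n\in G\}}{s_n}.
\]
Both functions are nonnegative and lower semicontinuous, and $I_-\leq I_+$. We usually drop the index $n$.

\begin{lemma}\label{l-upper}
$I_-\geq I$.
\end{lemma}
\proof {\bf Case 1:} $\tau=0$. If $\mu$ is a point mass, then $\mu\neq\nu$, and the first bound in \eqref{tail} gives $I_-(\mu)\geq\kappa$. Assume from now on that $K(\mu)\geq2$.

Let $2\leq k\leq K(\mu)$ be finite. Choose disjoint open sets $O_1,\ldots,O_k$ and $c>0$ with $\mu(O_l)>c$ for all $l$. These inequalities define an open neighbourhood $G$ of $\mu$. If $\Xi\in G$, then $\dsum P_{i_1}\cdots P_{i_k}\geq\prod_l\Xi(O_l)>c^k$. The sampling formula gives
\[
\Pr\{\Xi\in G\}\leq c^{-k}\prod_{i=1}^{k-1}\frac{\theta+i\alpha}{\theta+i}\leq c^{-k}\,k!\,q\Big(\frac{\theta+2\alpha}{\theta+2}\Big)^{k-2},
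\]
where we used $\theta+i\alpha\leq(i-1)(\theta+2\alpha)$ for $i\geq2$. Therefore
\begin{equation}\label{upK}
I_-(\mu)\geq\sigma+\omega(K(\mu)-2).
\end{equation}

Next let $1\leq k\leq N(\mu)$ be finite. We claim that $I_-(\mu)\geq\sigma+k\la$. For $k\geq2$ this follows from \eqref{tail}, since $\mu$ is at positive distance from $\cM_{k-1}$ and $\Xi-Y_k\in\cM_{k-1}$.

For $k=1$, choose $\delta\in(0,1)$ so that $\mu$ is at distance at least $3\delta$ from $\nu$ and from every point mass. By \eqref{stick},
\[
\|\Xi-\delta_{\zeta_1}\|\leq1-U_1,\qquad \|\Xi-\nu\|\leq U_1+\|\Xi^{(1)}-\nu\|.
\]
So $\|\Xi-\mu\|<\delta$ forces $U_1\leq1-\delta$, together with $U_1\geq\delta$ or $\|\Xi^{(1)}-\nu\|\geq\delta$. By independence, \eqref{umom} and \eqref{tail}, this has probability at most
\[
\delta^{-2}q\ep+\delta^{-1}q\cdot\delta^{-2}\ep.
\]
The claim follows. Since $\la$ or $\omega$ is zero, the claim and \eqref{upK} give $I_-(\mu)\geq I(\mu)$.

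\medskip\noindent{\bf Case 2:} $\tau>0$. Here $I=\tau D_a+\la N$ on all of $M_1(S)$. For continuous $f>0$ and $t>1$, the identity \eqref{mk} gives
\[
\Pr\{\ip{\Xi}{f}<t\ip{\mu}{f}\}\leq\Big(\frac{t\ip{\mu}{f}}{[f]_\alpha}\Big)^\theta.
\]
Since $[f]_{\alpha_n}\ra[f]_a$, Lemma~\ref{l-rate}(i) yields $I_-\geq\tau D_a$. Also \eqref{tail} yields $I_-\geq\la N$. These two bounds suffice unless $\tau D_a(\mu)$ and $\la N(\mu)$ are both positive and finite. In that situation $a=1$, $\tau<\infty$, $0<\la<\infty$, and $k=N(\mu)$ is finite and positive.

Fix $0<t<D_1(\mu)$ and an integer $M>k$. By lower semicontinuity there is $\delta\in(0,1)$ such that $N\geq k$ and $D_1>t$ on the ball of radius $3\delta$ about $\mu$. Suppose that $\|\Xi-\mu\|<\delta$ and $\|Y_{M+1}\|<\delta$. Let $j$ be the number of indices $i\leq M$ with $P_i>\delta/M$. Then $\|Y_{j+1}\|<2\delta$, so
\[
\Xi-Y_{j+1}=\sum_{i\leq j}P_i\delta_{\xi_i}+\Big(1-\sum_{i\leq j}P_i\Big)\nu
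\]
lies in that ball. Hence $j\geq k$ and, by Lemma~\ref{l-rate}(ii), $1-\sum_{i\leq j}P_i<e^{-t}$. For $\theta\geq1$, formulas \eqref{palm} and \eqref{tail} now give
\[
\Pr\{\|\Xi-\mu\|<\delta\}\leq\sum_{j=k}^Mc_j\Big(\frac M\delta\Big)^{2j}e^{-t(\theta-1)}+\frac{(M+1)!\,\ep^{M+1}}{\delta^{2M+2}}.
\]
By \eqref{ck}, $I_-(\mu)\geq\min\{k\la+\tau t,(M+1)\la\}$. Let $M\ra\infty$ and $t\uparrow D_1(\mu)$. \done

\begin{lemma}\label{l-lower}
$I_+\leq I$.
\end{lemma}
\proof Fix $\mu$ with $I(\mu)<\infty$. If $\tau=\infty$, then $\mu=\nu$, and $I_+(\nu)=0$ because $\Xi_n\ra\nu$ in probability by \eqref{tail}. So assume $\tau<\infty$.

The density \eqref{dens} is at least $c_kp_0^{\theta^++k}$, and $\nu$ has full support. By \eqref{ck}, every neighbourhood $O$ of a point $(p,x)\in\Delta_k\times S^k$ therefore satisfies
\begin{equation}\label{block}
\limsup_{n\ra\infty}\frac{-\log\Pr\{(V_i,\zeta_i)_{i\leq k}\in O\}}{s_n}\leq k\la+\sigma+(k-1)\omega+\tau\log\frac1{p_0}.
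\end{equation}

\noindent{\bf Case 1:} $\mu$ is a point mass. Then $\tau=0$. Since $c_1\geq q\ep$,
\[
\Pr\{U_1>1-\delta\}\geq q\ep\int_{1-\delta}^1(1-u)^{\theta+\alpha-1}du=\frac{\ep}{1+\theta}\,\delta^{\theta+\alpha}.
\]
As $\|\Xi-\delta_{\zeta_1}\|\leq1-U_1$ and $\zeta_1$ is independent of $U_1$, we obtain $I_+(\mu)\leq\kappa$.

\medskip\noindent{\bf Case 2:} $K(\mu)\geq2$ and $a=1$. Here $\omega=0$. By \eqref{tail}, $\Xi^{(k)}\ra\nu$ in probability for each $k\geq1$. We have
\[
\Pr\{U_1<\delta\}\geq q\ep(1-\delta)^{\theta^+}\int_0^\delta u^{-\alpha}du\geq q\delta(1-\delta)^{\theta^+}.
\]
Using \eqref{stick} with $k=1$ and letting $\delta\ra0$, we get $I_+(\nu)\leq\sigma=I(\nu)$.

Similarly, \eqref{stick} and \eqref{block} give
\[
I_+(\mu_{p,x})\leq k\la+\sigma+\tau\log(1/p_0).
\]
By lower semicontinuity this remains true for $p_0=0$. If $1\leq N(\mu)<\infty$, Lemma~\ref{l-rate}(ii) lets us write $\mu=\mu_{p,x}$ with $k=N(\mu)$ and $p_0=m=e^{-D_1(\mu)}$, and the bound becomes $I(\mu)$. If $N(\mu)=\infty$, then $\la=0$. We then approximate $\mu-m\nu$ by finitely supported measures of the same mass and use lower semicontinuity again.

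\medskip\noindent{\bf Case 3:} $K(\mu)\geq2$, $a<1$ and $\tau=0$. Here $\la=0$.

Suppose first that $\omega=0$. For a finitely supported probability $\sum_{i\leq k}w_i\delta_{x_i}$, apply \eqref{block} at $p=(1-\delta)w$. If $O$ is small, then on the event in \eqref{block} the process $\Xi$ is within $3\delta$ of this probability, whatever $\Xi^{(k)}$ may be. Thus $I_+\leq\sigma$ on a dense set, and hence everywhere.

Suppose next that $\omega>0$. Then $K(\mu)=k+1$ is finite, say $\mu=\sum_{i=0}^kp_i\delta_{x_i}$ with $p\in\Delta_k$. Since $\alpha_n,\theta_n\ra0$, we have $U_{k+1}\ra1$ in probability. So $\Xi^{(k)}$ falls in any given neighbourhood of $\delta_{x_0}$ with probability bounded away from zero for large $n$. Now \eqref{stick} and \eqref{block} give $I_+(\mu)\leq\sigma+(k-1)\omega=I(\mu)$.

\medskip\noindent{\bf Case 4:} $a<1$ and $\tau>0$. Here $I=\tau D_a$. By Lemma~\ref{l-rate}(iii) and lower semicontinuity, we may assume that $\mu=g\nu$ with $g$ bounded and bounded away from zero. Put $f=g^{-1/(1-a)}$, so that
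\[
f^{a-1}=g,\qquad \ip{\mu}{f}=\ip{\nu}{f^a},\qquad D_a(\mu)=\log\frac{[f]_a}{\ip{\mu}{f}}.
\]
By \eqref{mk}, $d\mathbb{Q}_n=([f]_{\alpha_n}/\ip{\Xi_n}{f})^{\theta_n}d\Pr$ defines a probability.

Let $h$ be bounded and measurable, and put $y=\ip{\mu}{h}/\ip{\mu}{f}$. For small $t>0$, Markov's inequality and \eqref{mk} applied to $f+th$ give
\[
\mathbb{Q}_n\Big\{\frac{\ip{\Xi_n}{h}}{\ip{\Xi_n}{f}}\leq y-\delta\Big\}\leq\Big(\frac{(1+t(y-\delta))[f]_{\alpha_n}}{[f+th]_{\alpha_n}}\Big)^{\theta_n}.
\]
Since $[f+th]_a/[f]_a=1+ty+O(t^2)$, the right side tends to zero for a small fixed $t$. The same holds for $-h$, so the ratio converges to $y$ in $\mathbb{Q}_n$-probability. Taking $h=1$ shows that $\ip{\Xi_n}{f}\ra\ip{\mu}{f}$. Taking $h=h_j$ then shows that $\Xi_n\ra\mu$. For any neighbourhood $G$ of $\mu$, small $\delta>0$ and large $n$, it follows that
\[
\Pr\{\Xi_n\in G\}\geq\frac12\Big(\frac{\ip{\mu}{f}-\delta}{[f]_{\alpha_n}}\Big)^{\theta_n}.
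\]
Letting $n\ra\infty$ and then $\delta\ra0$ gives $I_+(\mu)\leq\tau D_a(\mu)$. \done

\noindent{\bf Proof of Theorem~\ref{t-ldp}:} Lemmas~\ref{l-upper} and \ref{l-lower} show that $I_-=I_+=I$. By \cite[Theorem 4.1.11]{DZ98}, this gives the lower bound for open sets and the upper bound for compact sets. Since $M_1(S)$ is compact, the full principle holds and $I$ is good. \done

\subsection{Non-Compact Supports}\label{s-polish}

\begin{theorem}\label{t-polish}
Let $S$ be a Polish space with at least two points, let $\nu$ have support $S$, and define $I$ by \eqref{limits} and \eqref{rate}.

{\rm (i)} The large deviation lower bound holds for all open subsets of $M_1(S)$, and the upper bound holds for all compact subsets.

{\rm (ii)} Suppose that $\nu$ is diffuse and $S$ is not compact. Then the upper bound holds for all closed sets if and only if $\tau=\infty$, $\kappa=\infty$, or $I\equiv0$. In the first two cases $I$ is infinite except at $\nu$.
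\end{theorem}
\proof Embed $S$ as a dense Borel subset of a compact metric space $\bar S$. Then $M_1(S)$ is a topological subspace of $M_1(\bar S)$, and the functions $D_a$, $N$, $K$ on it are unchanged. Theorem~\ref{t-ldp} for $\bar S$ gives (i).

If $\tau=\infty$ or $\kappa=\infty$, the rate function on $M_1(\bar S)$ is zero at $\nu$ and infinite elsewhere. A closed subset of $M_1(S)$ that avoids $\nu$ has a closure in $M_1(\bar S)$ that avoids $\nu$, so the upper bound holds. It is trivial when $I\equiv0$.

Assume now that $\tau,\kappa<\infty$ and $I\not\equiv0$. Almost surely $\Xi_n$ is purely atomic with infinitely many atoms, so $D_a$, $N$ and $K$ are infinite at $\Xi_n$. Hence $I(\Xi_n)=I^*$ almost surely, where $I^*=\infty$ if $\tau+\la+\omega>0$ and $I^*=\sigma$ otherwise. In the latter case $\kappa=0$, so $\sigma>0$.

Choose points $x_j\in S$ with no convergent subsequence. If $\tau=0$, put $\mu_j=\delta_{x_j}$ and $t=\kappa$. If $\tau>0$, then $\la=\kappa$, and we put $\mu_j=(\nu+\delta_{x_j})/2$ and $t=\tau\log2+\la$. In both cases $I(\mu_j)\leq t<I^*$, and $(\mu_j)$ has no convergent subsequence.

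Let $G_j$ be the open ball of radius $1/j$ about $\mu_j$ in a metric for $M_1(S)$. By (i) and inner regularity, there are $n_1<n_2<\cdots$ and compact sets $F_j\subset G_j\cap\{I=I^*\}$ such that
\[
\Pr\{\Xi_{n_j}\in F_j\}>e^{-(t+1/j)s_{n_j}}.
\]
A convergent sequence can meet only finitely many of the $F_j$, so $F=\bigcup_jF_j$ is closed. But
\[
\limsup_{n\ra\infty}s_n^{-1}\log\Pr\{\Xi_n\in F\}\geq-t>-I^*=-\inf_FI,
\]
so the upper bound fails for $F$. \done

\section{Exact Asymptotics as $\alpha$ Tends to One}

In this section $S$ is compact again and $\alpha\geq1/2$.

\subsection{Estimates for Small Weights}

For $\rho>0$ put
\[
\phi_\rho(p)=\min\{1,p^2/\rho^2\},\qquad T_k(\rho)=\E\dsum\phi_\rho(P_{i_1})\cdots\phi_\rho(P_{i_k}).
\]

\begin{lemma}\label{l-T}
For every $\theta>-\alpha$,
\[
T_1(\rho)\leq\frac{5\ep}{\rho\min\{1,\theta+\alpha\}},\qquad T_k(\rho)\leq q\Big(\frac{10\ep}{\rho}\Big)^k\quad(k\geq2).
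\]
\end{lemma}
\proof Let $U$ be $Beta(\ep,y)$ and let $y_*=\min\{1,y\}$. The size-biased law of $U$ is $Beta(1+\ep,y)$, which stochastically dominates $Beta(1,y)$. The distribution function of the latter is at most $\max\{1,y\}t$ for $t>0$. Hence
\[
\E[U;U\leq t]\leq\frac{\ep}{\ep+y}\max\{1,y\}\,t\leq\frac{\ep t}{y_*}.
\]
Splitting $\{U>t\}$ into dyadic ranges gives
\begin{equation}\label{one}
\E\frac{\phi_t(U)}{U}\leq\frac{\E[U;U\leq t]}{t^2}+\sum_{j\geq0}\frac{\E[U;U\leq2^{j+1}t]}{(2^jt)^2}\leq\frac{5\ep}{ty_*}.
\end{equation}

By \eqref{palm}, $T_k(\rho)=\E\prod_{i\leq k}\phi_{\rho/\bar V_{i-1}}(U_i)/U_i$. For $k=1$ the claim is \eqref{one}. For $i\geq2$ we have $\theta+i\alpha\geq1/2$, so integrating out $U_i$ contributes at most $10\ep\bar V_{i-1}/\rho$. Do this for $i=k,\ldots,2$, and keep only the factor $\bar V_1=1-U_1$ from the last step. It remains to note that
\[
\E\Big[(1-U_1)\frac{\phi_\rho(U_1)}{U_1}\Big]=q\,\E\frac{\phi_\rho(U)}{U}\leq\frac{5q\ep}{\rho},
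\]
where $U$ is $Beta(\ep,\theta+\alpha+1)$. \done

\begin{lemma}\label{l-dust}
Suppose that $\theta+\alpha\geq1/2$ and $\rho\geq\ep$, and let $X=\|\Xi-\nu\|/\rho$. Then
\begin{equation}\label{dustprob}
\Pr\{X\geq t\}\leq10(1+t^{-2})\,\ep/\rho,\qquad t>0.
\end{equation}
There is an absolute constant $C$ such that every random variable $Z$ with $|Z|\leq X$ satisfies
\begin{equation}\label{dustexp}
\big|\E[e^Z;P_1\leq\rho]-1\big|\leq C\sqrt{\ep/\rho}.
\end{equation}
\end{lemma}
\proof Let $H=\sum_i\phi_\rho(P_i)$ and $A=\{P_1\leq\rho\}$. By Lemma~\ref{l-T}, $T_k(\rho)\leq(10\ep/\rho)^k$ for all $k\geq1$. Hence $\Pr(A^c)\leq\E H\leq10\ep/\rho$. Since $e^u\leq1+2u$ on $[0,1]$,
\[
\E e^H\leq\E\prod_i(1+2\phi_\rho(P_i))=1+\sum_{k\geq1}\frac{2^kT_k(\rho)}{k!}\leq e^{20}.
\]
On $A$ we have $W_1=\rho^2H$. So \eqref{cond} gives $\E[X^2;A]\leq10\ep/\rho$ and $\E[e^{2X};A]\leq2e^{20}$. The first of these bounds yields \eqref{dustprob}. For \eqref{dustexp}, use $|e^Z-1|\leq Xe^X$ and the Cauchy-Schwarz inequality. \done

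\subsection{Laplace Functionals}

For $\ell\geq2$ and a continuous function $\Phi$ on $M_1(S)$, define the finite sum
\[
{\cal Z}_\ell(\Phi)=qe^{\Phi(\nu)}+\sum_{1\leq k<\ell}\frac1{k!}\int_{\{p_1,\ldots,p_k>1/\ell\}}e^{\Phi(\mu_{p,x})}\,\Pi_k(dp,dx).
\]

\begin{theorem}\label{t-laplace}
There is an absolute constant $C$ with the following property. Let $2\leq\ell\leq1/(1-\alpha)$ and $\theta>-\alpha$, and suppose that $|\Phi(\mu)-\Phi(\mu')|\leq\ell\|\mu-\mu'\|$ for all $\mu,\mu'\in M_1(S)$. Then
\[
\Big|\frac{\E e^{\Phi(\Xi_{\alpha,\theta,\nu})}}{{\cal Z}_\ell(\Phi)}-1\Big|\leq C\sqrt{(1-\alpha)\ell}.
\]
\end{theorem}
\proof All implied constants are absolute. Put $\rho=1/\ell$ and $J=\#\{i:P_i>\rho\}$, so that $J<\ell$. For $k\geq1$, formula \eqref{palm} shows that $\E[e^{\Phi(\Xi)};J=k]$ equals
\[
\frac1{k!}\int_{\{p_1,\ldots,p_k>\rho\}}\E\Big[e^{\Phi(\mu_{p,x}+p_0(\Xi^{(k)}-\nu))};P_1^{(k)}\leq\rho/p_0\Big]\,\Pi_k(dp,dx),
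\]
where $P_1^{(k)}$ is the largest weight of $\Xi^{(k)}$. Since $\theta+k\alpha+\alpha\geq1/2$, we may apply \eqref{dustexp} to $\Xi^{(k)}$ with $\rho/p_0$ in place of $\rho$. The inner expectation is therefore $e^{\Phi(\mu_{p,x})}(1+O(\sqrt{\ep\ell}))$.

For $k=0$, use \eqref{stick} with one step and condition on $(U_1,\zeta_1)$. The same argument gives
\[
\E[e^{\Phi(\Xi)};J=0]=(1+O(\sqrt{\ep\ell}))\,\E\big[e^{\Phi(\nu+U_1(\delta_{\zeta_1}-\nu))};U_1\leq\rho\big].
\]
On $\{U_1\leq\rho\}$ the last exponential is $e^{\Phi(\nu)}(1+O(\ell U_1))$. By \eqref{umom} and $\rho\leq1/2$,
\[
\E[U_1;U_1\leq\rho]\leq2q\ep,\qquad \E[1-U_1;U_1>\rho]\leq q\ep\ell.
\]
The difference of these two expectations is $\Pr\{U_1\leq\rho\}-q$. Hence
\[
\E[e^{\Phi(\Xi)};J=0]=qe^{\Phi(\nu)}(1+O(\sqrt{\ep\ell})).
\]
All terms of ${\cal Z}_\ell(\Phi)$ are nonnegative, so summing over $k$ completes the proof. \done

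\noindent{\bf Remark}. For Lipschitz $\Psi$, the theorem gives $\E e^{s\Psi(\Xi)}$ up to a factor $1+o(1)$ at every speed $s=o(1/\ep)$, whatever $\theta$ does. This includes the crossover $\theta\asymp-\log\ep$ and the approach to $\theta=-1$. The formula is not asymptotically exact in any larger range of $\ell$. Indeed, for $\theta=0$ and $\Phi=0$ the first two terms give ${\cal Z}_\ell(0)\geq\alpha+\ep(\ell^\alpha-1)$, and this tends to $1+t$ if $\ep\ra0$ and $\ep\ell\ra t>0$.

\subsection{Probabilities of Large and Moderate Deviations}

Let $\mathbb{V}$ be the space of finite signed measures on $S$ with the norm $\|\cdot\|$. Let $\cC_k\subset\mathbb{V}$ be the cone of all sums $\sum_{i=1}^ku_i(\delta_{x_i}-\nu)$ with $u_i\geq0$, and write $|u|=u_1+\cdots+u_k$. Define measures on $M_1(S)$ and on $\mathbb{V}$ by
\begin{align*}
\Lambda_{k,\vartheta}(A)&=\frac1{k!}\int_{\Delta_k\times S^k}1_A(\mu_{p,x})\,p_0^{\vartheta+k-1}\prod_{i=1}^k\frac{dp_i}{p_i^2}\,\nu(dx_i),\\
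\widetilde\Lambda_{k,\beta}(A)&=\frac1{k!}\int_{(0,\infty)^k\times S^k}1_A\Big(\sum_{i=1}^ku_i(\delta_{x_i}-\nu)\Big)e^{-\beta|u|}\prod_{i=1}^k\frac{du_i}{u_i^2}\,\nu(dx_i).
\end{align*}

\begin{theorem}\label{t-exact}
Let $k\geq1$, $\alpha_n\ra1$ and $\liminf_n(\theta_n+k)>0$. Put $q_n=(\theta_n+\alpha_n)/(\theta_n+1)$.

{\rm (i)} Suppose that $\theta_n\ra\vartheta<\infty$. If $A\subset M_1(S)$ is a Borel set whose closure is disjoint from $\cM_{k-1}$, and $\Lambda_{k,\vartheta}(\partial A)=0$, then
\[
\lim_{n\ra\infty}\frac{\Pr\{\Xi_n\in A\}}{q_n(1-\alpha_n)^k}=\Lambda_{k,\vartheta}(A)<\infty.
\]

{\rm (ii)} Suppose that $r_n\downarrow0$, $(1-\alpha_n)/r_n\ra0$ and $\theta_nr_n\ra\beta\in[0,\infty)$. If $A\subset\mathbb{V}$ is a Borel set at positive distance from $\cC_{k-1}$, and $\widetilde\Lambda_{k,\beta}(\partial A)=0$, then
\[
\lim_{n\ra\infty}\frac1{q_n}\Big(\frac{r_n}{1-\alpha_n}\Big)^k\Pr\Big\{\frac{\Xi_n-\nu}{r_n}\in A\Big\}=\widetilde\Lambda_{k,\beta}(A)<\infty.
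\]
\end{theorem}
\proof We treat both parts together. In (i), put $r=1$, translate $M_1(S)$ by $-\nu$, and let $\cC=\cM_{k-1}-\nu$. In (ii), let $\cC=\cC_{k-1}$. Write $\Lambda$ for the limit measure, and put
\[
X=(\Xi-\nu)/r,\qquad z=q(\ep/r)^k.
\]
In both cases $X-Y_k/r\in\cC$. For large $n$, the number $\gamma=\theta+k\alpha$ is at least some fixed $\gamma_0\in(0,1]$.

A point $\sum_{i\leq k}u_i(\delta_{x_i}-\nu)$ in the integral defining $\Lambda$ is within $\min_iu_i$ of $\cC$. So $\Lambda$ is finite on sets at positive distance from $\cC$. For small $t$, the indicator of $A$ lies between the Lipschitz functions $\min\{1,{\rm dist}(\cdot,A^c)/t\}$ and $(1-{\rm dist}(\cdot,A)/t)^+$. It therefore suffices to prove that
\begin{equation}\label{goal}
z^{-1}\E F(X)\ra\int F\,d\Lambda
\end{equation}
for every Lipschitz function $F$ with values in $[0,1]$ that vanishes within some distance $\delta\in(0,1)$ of $\cC$. Fix $0<\eta<\delta$, and put $\rho=\eta r$ and $J=\#\{i:P_i>\rho\}$. Below, $C$ does not depend on $n$ or $\eta$.

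\medskip\noindent{\bf Step 1:} Fewer than $k$ large weights. Lemma~\ref{l-T} gives $T_k(\rho)\leq Cq(\ep/\rho)^k$ for large $n$. For $k=1$ this uses the fact that $\theta+\alpha$ and $q$ are bounded away from zero. If $F(X)>0$, then $\|Y_k\|\geq\delta r$. If $J<k$, then $W_k=\rho^2\sum_{i\geq k}\phi_\rho(P_i)$. By \eqref{cond} and \eqref{ordered},
\[
\E[F(X);J<k]\leq k!\,(\delta r)^{-2k}\rho^{2k}T_k(\rho)\leq C\eta^kz.
\]

\noindent{\bf Step 2:} More than $k$ large weights. We have $0\leq\binom Jk-1_{\{J\geq k\}}\leq(k+1)\binom J{k+1}$. The expectation of the right side is at most $T_{k+1}(\rho)/k!$. For fixed $\eta$ this is $o(z)$, by Lemma~\ref{l-T} and $\ep/r\ra0$. Hence
\begin{equation}\label{reduce}
\limsup_{n\ra\infty}z^{-1}\Big|\E F(X)-\E\Big[F(X)\binom Jk\Big]\Big|\leq C\eta^k.
\end{equation}

\noindent{\bf Step 3:} The main term. By \eqref{palm} with $p=ru$,
\[
\E\Big[F(X)\binom Jk\Big]=\frac{c_kr^{-k\alpha}}{k!}\int F_n(u,x)\,(1-r|u|)^{\gamma-1}\prod_{i=1}^k\frac{du_i}{u_i^{1+\alpha}}\,\nu(dx_i).
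\]
The integral is over $\{\min_iu_i>\eta,\ r|u|<1\}$, and
\[
F_n(u,x)=\E F\Big(\sum_{i=1}^ku_i(\delta_{x_i}-\nu)+(1-r|u|)\frac{\Xi^{(k)}-\nu}{r}\Big).
\]
By \eqref{dustprob}, $\|\Xi^{(k)}-\nu\|/r\ra0$ in probability. So $F_n(u,x)$ converges to $F(\sum_iu_i(\delta_{x_i}-\nu))$. For large $n$ we have $\ep\leq r\leq1$ and $\theta=O(1/\ep)$. Hence $r^\ep\ra1$, and Lemma~\ref{l-ck} gives $c_kr^{-k\alpha}\sim z$.

In (i), the integrand is dominated by $\eta^{-2k}(1-|u|)^{\gamma_0-1}$, which is integrable on $\Delta_k$.

In (ii), consider first the region $r|u|>1/2$. There some $u_i$ exceeds $1/(2kr)$. Integrating that variable first bounds the contribution of the region by
\[
k\,\frac{(2kr)^{1+\alpha}}{r\gamma_0}\,(2\eta^{-\alpha})^{k-1},
\]
which tends to zero. On the region $r|u|\leq1/2$, the integrand is dominated by $2\prod_i\max\{u_i^{-2},u_i^{-3/2}\}$, and $(1-r|u|)^{\gamma-1}\ra e^{-\beta|u|}$.

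In both cases dominated convergence gives $z^{-1}\E[F(X)\binom Jk]\ra\int F\,d\Lambda$. The restriction $\min_iu_i>\eta$ does not affect the limit, because $F$ vanishes when some $u_i\leq\eta<\delta$. Letting $\eta\ra0$ in \eqref{reduce} proves \eqref{goal}. \done

\section{Concluding Remarks}

For $\theta=0$ and uniform $\nu$, the theorem of \cite{FGZ17} says that $k$ energy valleys appear just below the critical temperature with probability $(1-\alpha)^{k+o(1)}$. Theorem~\ref{t-exact}(i) identifies the constant and the shape of the valleys. If $A$ is as in that theorem and $\Lambda_{k,0}(A)>0$, then the law of $\Xi$ given $\Xi\in A$ converges to $\Lambda_{k,0}(\cdot\cap A)/\Lambda_{k,0}(A)$. The limit has exactly $k$ valleys, and the joint density of their masses and positions is proportional to
\[
1_A(\mu_{p,x})\,\frac{(1-p_1-\cdots-p_k)^{k-1}}{p_1^2\cdots p_k^2}.
\]
As a simple example, let $B$ be a Borel set with $\nu(B)=b\in(0,1)$, and let $b<y<1$. Applying the theorem to the image of $\Xi$ under $1_B$ gives
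\[
\Pr\{\Xi_{\alpha,0,\nu}(B)\geq y\}\sim(1-\alpha)\,\frac{b(1-y)}{y-b},\qquad\alpha\ra1.
\]

Theorem~\ref{t-ldp} explains how the limits $\alpha\ra1$ and $\theta\ra\infty$ are related. When $\alpha$ is near one and $\theta\geq0$, the logarithmic cost of reaching $\mu_{p,x}$ is
\[
k\log\frac1{1-\alpha}+\theta\log\frac1{p_0}.
\]
The first term charges for the number of atoms, and the second for the mass they take from $\nu$. The rate function of \cite{FGZ17} persists as long as $\theta=o(-\log(1-\alpha))$ and $\theta$ stays away from $-1$. Both terms contribute when $\theta\asymp-\log(1-\alpha)$, and beyond that only the mass matters. Near $\theta=-1$ a single atom of full mass becomes cheaper than any partial atom. It becomes the typical state once $\theta+\alpha\ll1-\alpha$.

On the logarithmic scale, Theorem~\ref{t-ldp} leaves no parameter regime open. The exact results are narrower. They concern $\alpha\ra1$, and Theorem~\ref{t-laplace} reaches the natural speed $\theta$ only when $\theta(1-\alpha)\ra0$. For larger $\theta$ we do not obtain the prefactor at that speed.

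\end{document}
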